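\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\DQ}{{\mathbb D}_{Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\nc}{{\rm nc}}
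\newcommand{\simi}{{\rm sim}}
\newcommand{\full}{{\rm full}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Interpolation on arbitrary nc sets]
{Interpolation on arbitrary noncommutative sets and a characterization of noncommutative analytic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Marx and Vinnikov showed that a left-tangential interpolation problem for contractive free noncommutative functions on an analytic polyhedron $\{Z \colon \|Q(Z)\|<1\}$ is solvable exactly when a pointwise inequality holds on the full envelope of the nodes, provided that the data extend to that envelope. We solve the two-sided problem on every set of matrices closed under direct sums, with no assumption on the data. On a polyhedron the criterion becomes a pointwise test on the similarity envelope of the nodes. We determine all sets on which this test is valid, and the optimal size of the matrices to be tested. We also answer both parts of a question of Ball, Marx and Vinnikov, by giving intrinsic characterizations of noncommutative analytic polyhedra and of norm-preserving interpolation domains.
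\end{abstract}

\subjclass{47A57; 47A60; 47B32}
\keywords{Noncommutative function, noncommutative Schur-Agler class, two-sided Pick interpolation, analytic polyhedron, semi-invariant subspace}

\maketitle

\tableofcontents

\section{Introduction} \label{S:Intro}

This paper extends free noncommutative (nc) Nevanlinna-Pick interpolation to arbitrary domains and arbitrary data. We begin with the results that lead up to ours.

Pick \cite{Pick} proved that a holomorphic function bounded by $1$ on the unit disk can take the values $\lambda_i$ at the points $z_i$ if and only if the matrix $[(1-\lambda_i\overline{\lambda_j})/(1-z_i\overline{z_j})]$ is positive semidefinite. Sarason \cite{Sarason} recast the theorem in terms of duality and invariant subspaces. On a multiply connected domain one needs a family of Pick matrices \cite{Abrahamse}, and in several variables Agler \cite{Agler90} replaced the Pick matrix by a decomposition into positive kernels.

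In free nc function theory \cite{KVV} the variable is a square matrix of arbitrary size. Interpolation on the row ball was treated by Popescu \cite{Popescu} and Muhly-Solel \cite{MS}. Ball-Bolotnikov \cite{BB} solved bitangential problems with operator argument on domains given by certain linear pencils. Agler-McCarthy \cite{AM1, AM2} proved Pick and Toeplitz corona theorems on polynomial polyhedra (see also \cite{Bala}). The following theorem covers all nc analytic polyhedra. The terminology is recalled in Section \ref{S:prelim}.

\begin{theorem} \label{T:BMV}
{\rm (Ball-Marx-Vinnikov \cite[Theorem 3.1]{BMV}.)} Let $Q$ be an operator-valued nc function on a full nc set $\Xi$, and let $\DQ=\{Z\in\Xi \colon \|Q(Z)\|<1\}$. Let $\Omega\subset\DQ$, and let $a,b$ be operator-valued nc functions on $\Omega'=[\Omega]_\full\cap\DQ$. There is a contractive nc function $S$ on $\DQ$ with $aS=b$ on $\Omega$ if and only if
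\begin{equation} \label{BMVtest}
 a(Z)a(Z)^*\succeq b(Z)b(Z)^* \quad\text{for all } Z\in\Omega'.
\end{equation}
These conditions are also equivalent to the existence of an Agler decomposition for $(a,b)$ on $\Omega$, and to the existence of a solution in transfer-function form.
\end{theorem}

The later work known to us treats the row ball in more detail \cite{AJP, BP}, uses the resulting extension theorem for subvarieties of operator balls \cite{SSS, SSSS}, or proves an analogue for hereditary kernels under the same hypothesis on the full envelope \cite{BMV22}.

Theorem \ref{T:BMV} is restricted in three ways. The domain must come with a defining function $Q$. The test \eqref{BMVtest} presupposes that the data extend from $\Omega$ to $\Omega'$, and nc functions need not extend to full envelopes \cite[Proposition 2.17]{BMV}. Finally, the conditions are one-sided. In connection with the first point, \cite[Section 3.2]{BMV} asks for an intrinsic characterization of the sets $\DQ$ and, more generally, of the \textbf{nc interpolation domains}: the nc sets to which nc functions extend from every relatively full subset without increase of norm. Three necessary conditions for being a polyhedron are listed there.

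We remove all three restrictions and answer the question. The results are as follows.
\begin{enumerate}
\item On \emph{every} nc set, an arbitrary family of conditions $a_iS(Z_i)c_i=b_i$ has a contractive nc solution if and only if an explicit family of Pick matrices is positive semidefinite (Theorem \ref{T:main}).
\item On a polyhedron the criterion reduces to a pointwise test on the similarity envelope of the nodes, to which nc functions always extend (Corollary \ref{C:pointwise}). We find all nc sets on which the reduction is valid (Theorem \ref{T:range}).
\item A set is a polyhedron if and only if it satisfies the three conditions of \cite{BMV} and is closed, within its similarity envelope, under compression to semi-invariant subspaces (Corollary \ref{C:poly}). Theorem \ref{T:poly} gives the answer when $\Xi$ is prescribed, and Corollary \ref{C:domain} characterizes the interpolation domains. The three conditions alone imply neither property.
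\item For the problem $S(Z)=\Lambda$ on a polyhedron, with $Z$ of size $n$ and $S$ taking values in $\C^{p\times p}$, it suffices to test the points similar to a direct sum of $np$ copies of $Z$. For every $n\ge2$ and $p \ge 1$ this number is optimal (Theorem \ref{T:sharp}).
\end{enumerate}

The proof of Theorem \ref{T:main} uses the duality method that goes back to Sarason: a functional is written as a vector functional on an ampliation, and one passes to the invariant subspace generated by one of the vectors. In commutative settings this method, and the resulting families of kernels, were developed by Cole-Lewis-Wermer \cite{CLW}, McCullough \cite{McC}, Paulsen \cite{Paulsen01}, Raghupathi-Wick \cite{RW} and Davidson-Hamilton \cite{DH}. Our contribution at this step is to build the invariant subspace from intertwiners alone and to transport it back to the interpolation node. The role of compressions is suggested by Arveson's dilation theorem \cite{Arveson} and Agler's families of operators \cite{Agler88}. A commutative antecedent is the Pick theorem of Jury-Knese-McCullough \cite{JKM} for families of kernels closed under direct sums and Schur complements. To pass from such closure properties to a single function $Q$ with strict inequality we prove a Harnack inequality.

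Section \ref{S:prelim} contains preliminaries. The interpolation theorems are stated in Section \ref{S:int} and proved in Section \ref{S:proofs}. Section \ref{S:domains} characterizes polyhedra and interpolation domains. Section \ref{S:examples} treats single-point interpolation and gives examples.

\section{Preliminaries} \label{S:prelim}

\subsection{Noncommutative sets and functions}
Fix a complex vector space $\cV$ and put $\cV_\nc=\amalg_{n\ge1}\cV^{n\times n}$. For $\Omega\subset\cV_\nc$ let $\Omega_n=\Omega\cap\cV^{n\times n}$. A scalar matrix $\alpha$ is an \textbf{intertwiner} from $Y$ to $Z$ if $\alpha Y=Z\alpha$. An \textbf{nc set} is a nonempty subset of $\cV_\nc$ closed under direct sums. It is \textbf{full} if it contains every $Y$ that has an injective intertwiner into one of its points.

The finite direct sums of points of $\Omega$ form the set $[\Omega]_\nc$. The points similar to such a sum form the \textbf{similarity envelope} $[\Omega]_\simi$. The points with an injective intertwiner into such a sum form the \textbf{full envelope} $[\Omega]_\full$. A subset $\Omega$ of $\cD$ is \textbf{relatively full} if $\Omega=[\Omega]_\full\cap\cD$.

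An \textbf{nc function} on $\Omega$ with values in a vector space $\cW$ assigns to each $Z\in\Omega_n$ a matrix $f(Z)\in\cW^{n\times n}$, in such a way that $\alpha f(Y)=f(Z)\alpha$ for every intertwiner $\alpha$ from $Y \in \Omega$ to $Z \in \Omega$. It has a unique nc extension to $[\Omega]_\simi$ (see \cite[Appendix A]{KVV} and \cite[Proposition 2.17]{BMV}), which we denote by the same letter.

For Hilbert spaces $\cU,\cY$, the \textbf{Schur class} $\cS_\cD(\cU,\cY)$ consists of the $\cL(\cU,\cY)$-valued nc functions $S$ on $\cD$ with $\|S\|_\infty:=\sup_{Z\in\cD}\|S(Z)\|\le1$. It is convex and balanced, and by Tychonoff's theorem it is compact for pointwise convergence in the weak operator topology. An \textbf{analytic polyhedron} is a set $\DQ$ as in Theorem \ref{T:BMV}. Its Schur class is the Schur-Agler class of \cite{BMV}.

A scalar $n\times n$ matrix $P$ acts on $\cU^n=\C^n\otimes\cU$ as $P\otimes I$, and we write simply $P$. The direct sum of $k$ copies of $Z$ is $Z^{(k)}=I_k\otimes Z$. We use the following standard fact.

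\begin{lemma} \label{L:factor}
For Hilbert space operators $A,B,C$ the following are equivalent:
\begin{enumerate}
\item $\sbm{AA^*&B\\B^*&C^*C}\succeq0$;
\item $|\langle Bx,y\rangle|\le\|Cx\|\,\|A^*y\|$ for all $x,y$;
\item $B=AKC$ for some contraction $K$.
\end{enumerate}
\end{lemma}

\subsection{Compressions}
Let $\cA$ be the tensor algebra over the algebraic dual of $\cV$. A point $Z\in\cV^{n\times n}$ gives a unital representation $q\mapsto q(Z)$ of $\cA$ on $\C^n$, determined by $\ell\mapsto[\ell(Z_{ij})]$. Intertwiners are exactly the module maps. \textbf{Invariant subspaces}, \textbf{irreducibility} and \textbf{composition factors} of $Z$ refer to this module. For $\cV=\C^d$ these are the usual notions for a $d$-tuple of matrices.

A \textbf{compression} of $Y$ always means a point $V^*YV$, where $V$ is an isometry whose range is \textbf{semi-invariant}, that is, of the form $M\ominus M'$ for invariant subspaces $M'\subsetneq M$. If $M'=0$ we call it a \textbf{restriction}. Points unitarily equivalent to $Y$ are restrictions of $Y$.

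\begin{lemma} \label{L:compress}
Let $f$ be an nc function on a full nc set $\Xi$. If $Y\in\Xi$ and the compression $W=V^*YV$ lies in $\Xi$, then $f(W)=V^*f(Y)V$.
\end{lemma}

\begin{proof}
Let $J$ be an isometry onto $M$. Then $Y_0=J^*YJ\in\Xi$, the matrix $J$ intertwines $Y_0$ with $Y$, and $V^*J$ intertwines $Y_0$ with $W$. Hence $f(W)V^*J=V^*Jf(Y_0)=V^*f(Y)J$. Multiply on the right by $J^*V$.
\end{proof}

\begin{definition}
An nc set $\cD$ is \textbf{compression-closed} if every compression of a point of $\cD$ that lies in $[\cD]_\simi$ lies in $\cD$.
\end{definition}

By Lemma \ref{L:compress}, every polyhedron is compression-closed.

\subsection{Admissible matrices}
The following matrices take the place of the Szeg\H{o} kernel. Their definition involves only the points of $\cD$ and the intertwiners between them.

\begin{definition} \label{D:adm}
Let $\cD$ be an nc set and $Z\in\cD_n$. A positive definite $n\times n$ matrix $P$ is \textbf{admissible} at $Z$ if
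\begin{equation} \label{adm}
 P=\alpha\,\Pi\,\alpha^*,
\end{equation}
where, for some $Y,Y'\in\cD$, the matrix $\alpha$ is an intertwiner from $Y$ to $Z$ and $\Pi$ is the orthogonal projection onto the kernel of an intertwiner $\beta$ from $Y$ to $Y'$. We write $\cP_\cD(Z)$ for the set of admissible matrices, and put
\[
 \cP^\circ_\cD(Z)=\{ss^* \colon s\text{ invertible},\ s^{-1}Zs\in\cD\}.
\]
\end{definition}

Taking $\beta=0$ shows that $I\in\cP^\circ_\cD(Z)\subset\cP_\cD(Z)$. Taking direct sums shows that the matrices \eqref{adm}, invertible or not, are closed under addition. In particular $\cP_\cD(Z)$ is a convex cone.

\begin{lemma} \label{L:adm}
Let $P=ss^*\in\cP_\cD(Z)$, with $s$ square.
\begin{enumerate}
\item $\|s^{-1}S(Z)s\|\le1$ for every $S\in\cS_\cD(\cU,\cY)$.
\item The point $s^{-1}Zs$ is a compression of a point of $\cD$. Hence $\cP_\cD(Z)=\cP_\cD^\circ(Z)$ if $\cD$ is compression-closed.
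\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\beta S(Y)=S(Y')\beta$, we have $S(Y)\Pi=\Pi S(Y)\Pi$. Therefore
\[
 S(Z)PS(Z)^*=\alpha\Pi\, S(Y)\Pi S(Y)^*\,\Pi\alpha^*\preceq P.
\]

(2) Let $V$ be an isometry onto the semi-invariant subspace $\ker\beta\ominus(\ker\beta\cap\ker\alpha)$. Then $s_0=\alpha V$ is injective and $s_0s_0^*=P$, so $s_0$ is invertible. As $\ker\beta$ is invariant and $\alpha=\alpha VV^*$ on it, $Zs_0=\alpha YV=s_0V^*YV$. Finally, $s$ is $s_0$ times a unitary.
\end{proof}

\subsection{Extensions of noncommutative functions}
The next lemma is purely algebraic and is used only in Section \ref{S:domains}.

\begin{lemma} \label{L:extend}
Let $f$ be a $\cW$-valued nc function on an nc set $\Omega$. Suppose that $v^*f(Z)u=0$ whenever $Z\in\Omega$ and $u$ lies in an invariant subspace of $Z$ orthogonal to $v$. Then $f$ extends to an nc function on $\cV_\nc$. The hypothesis always holds when $\Omega$ is full.
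\end{lemma}

\begin{proof}
Let $\phi_{Z,u,v}$ be the functional $q\mapsto v^*q(Z)u$ on $\cA$. For $Z\in\Omega$ put $L(\phi_{Z,u,v})=v^*f(Z)u$. Suppose that $\sum_r\phi_{Z_r,u_r,v_r}=0$ with $Z_r \in \Omega$, and form the direct sums $Z,u,v$. Then $v$ is orthogonal to the invariant subspace generated by $u$, so $\sum_rv_r^*f(Z_r)u_r=0$. Thus $L$ is well defined and linear on a subspace of the algebraic dual of $\cA$.

Extend $L$ linearly to the whole dual, and define $\widetilde f(Z)$ for all $Z \in \cV_\nc$ by $v^*\widetilde f(Z)u=L(\phi_{Z,u,v})$. If $\alpha Y=Z\alpha$, then $\phi_{Y,u,\alpha^*v}=\phi_{Z,\alpha u,v}$, so $\alpha\widetilde f(Y)=\widetilde f(Z)\alpha$.

If $\Omega$ is full and $J$ is an isometry onto an invariant subspace of $Z$, then $f(Z)J=Jf(J^*ZJ)$. This gives the hypothesis.
\end{proof}

\section{Schur class interpolation theorems} \label{S:int}

Let $\cD$ be any nc set and let $\cU,\cY$ be Hilbert spaces.

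\smallskip\noindent
\textbf{Two-Sided Interpolation Problem:} {\sl For each $i$ in an index set we are given a point $Z_i\in\cD_{n_i}$, nonzero Hilbert spaces $\cE_i,\cF_i$, and operators
\[
 a_i\in\cL(\cY^{n_i},\cE_i),\qquad b_i\in\cL(\cF_i,\cE_i),\qquad c_i\in\cL(\cF_i,\cU^{n_i}).
\]
Find $S\in\cS_\cD(\cU,\cY)$ such that $a_iS(Z_i)c_i=b_i$ for all $i$.}
\smallskip

The nodes may repeat, so left and right conditions can be imposed together. A condition $\sum_ra_rS(Z_r)c_r=b$ with finitely many terms is of this form at the node $\bigoplus_rZ_r$.

For a finite string $\bi=(i_1,\dots,i_k)$ of indices, with repetitions allowed, put $Z_\bi=Z_{i_1}\oplus\dots\oplus Z_{i_k}$, and define $a_\bi,b_\bi,c_\bi$ in the same way. For a positive definite $P$ of the size of $Z_\bi$, the \textbf{Pick matrix} is
\[
 {\mathbb P}_\bi(P)=\begin{bmatrix}a_\bi Pa_\bi^*&b_\bi\\ b_\bi^*&c_\bi^*P^{-1}c_\bi\end{bmatrix}.
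\]

\begin{theorem} \label{T:main}
Given a Two-Sided Interpolation Problem on an nc set $\cD$, consider the following conditions.
\begin{enumerate}
\item The problem has a solution.
\item ${\mathbb P}_\bi(P)\succeq0$ for every string $\bi$ and every $P\in\cP_\cD(Z_\bi)$.
\item For every string $\bi$ and every invertible $s$ with $s^{-1}Z_\bi s\in\cD$, there is a contraction $K$ with $a_\bi\, sKs^{-1}c_\bi=b_\bi$.
\end{enumerate}
Then {\rm (1)} and {\rm (2)} are equivalent, and they imply {\rm (3)}. If $\cD$ is compression-closed, in particular if $\cD$ is a polyhedron, all three are equivalent.

Moreover, put $k_i=\min(\dim\cE_i,\dim\cF_i)$. In {\rm (2)}, and in {\rm (3)} if $\cD$ is compression-closed, it is enough to use strings in which each $i$ occurs at most $k_i$ times. For a single condition with $k_1<\infty$, the string of length $k_1$ is enough.
\end{theorem}

We call (3) the \textbf{pointwise test}. By Lemma \ref{L:factor} it says that ${\mathbb P}_\bi(P)\succeq0$ for all $P\in\cP^\circ_\cD(Z_\bi)$. Theorem \ref{T:main} is proved in Section \ref{S:proofs}.

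\subsection{Data given by noncommutative functions}

\begin{corollary} \label{C:pointwise}
Let $\cD$ be a compression-closed nc set and $\Omega\subset\cD$. Let $a,b,c$ be nc functions on $\Omega$ with values in $\cL(\cY,\cE)$, $\cL(\cF,\cE)$, $\cL(\cF,\cU)$ respectively. There is an $S\in\cS_\cD(\cU,\cY)$ with $aSc=b$ on $\Omega$ if and only if
\begin{equation} \label{pointwise}
 \begin{bmatrix}a(W)a(W)^*&b(W)\\ b(W)^*&c(W)^*c(W)\end{bmatrix}\succeq0
 \quad\text{for all } W\in[\Omega]_\simi\cap\cD.
\end{equation}
\end{corollary}

\begin{proof}
Index the conditions by the points of $\Omega$. If $W=s^{-1}Z_\bi s$, then $a(W)=s^{-1}a_\bi s$, and likewise for $b$ and $c$. So the equation in the pointwise test reads $a(W)Kc(W)=b(W)$. Apply Lemma \ref{L:factor}.
\end{proof}

For $c=I$, condition \eqref{pointwise} is $aa^*\succeq bb^*$. Since $[\Omega]_\simi\subset[\Omega]_\full$, this contains the criterion \eqref{BMVtest}. The test set is smaller, and the data need only be given on $\Omega$. For $a=c=I$ we find that a bounded nc function on a set $\Omega=[\Omega]_\simi\cap\cD$ extends to $\cD$ with the same norm. This was proved for relatively full subsets of polyhedra in \cite[Corollary 3.4]{BMV}. On a polyhedron every solution has an Agler decomposition and a transfer-function realization, by \cite[Corollary 3.2]{BMV}.

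\subsection{The range of the pointwise test}
Write $R_{11}$ for the upper left $n\times n$ block of a matrix $R$.

\begin{theorem} \label{T:range}
For an nc set $\cD$ the following are equivalent.
\begin{enumerate}
\item Every Two-Sided Interpolation Problem on $\cD$ that passes the pointwise test has a solution.
\item For every $Z\in\cD_n$ and $P\in\cP_\cD(Z)$ there are integers $k_m$ and matrices $R_m\in\cP^\circ_\cD(Z^{(k_m)})$ with $(R_m)_{11}\to P$ and $(R_m^{-1})_{11}\to P^{-1}$.
\end{enumerate}
\end{theorem}

Informally, (2) says that the compression $P^{-1/2}ZP^{1/2}$ is almost an orthogonal direct summand of a point of $\cD\cap[\{Z\}]_\simi$. For sets satisfying the three conditions of \cite{BMV}, it holds exactly for the polyhedra (Corollary \ref{C:poly}).

\section{Proofs of the interpolation theorems} \label{S:proofs}

\subsection{A duality formula}

\begin{theorem} \label{T:dual}
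Let $\cD$ be an nc set, $Z\in\cD_n$, $u\in\cU^n$ and $v\in\cY^n$. Then
\begin{equation} \label{dual}
 \max_{S\in\cS_\cD(\cU,\cY)}|\langle S(Z)u,v\rangle|
 =\inf_{P\in\cP_\cD(Z)}\|P^{-1/2}u\|\,\|P^{1/2}v\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu$ be the infimum. The left side is at most $\mu$ by Lemma \ref{L:adm}. For the converse we may assume that $u,v\ne0$ and that $\cU,\cY$ are spanned by the components of $u,v$, hence are finite-dimensional.

\smallskip\noindent
\textbf{Reduction to one point.}
By compactness it is enough to find, for each finite $F\subset\cD$ containing $Z$, a contractive nc function $S$ on $F$ with $|\langle S(Z)u,v\rangle|\ge\mu$. Let $Y\in\cD_N$ be the direct sum of the points of $F$, and let $E\colon\C^n\to\C^N$ be the inclusion of the summand $Z$. Let $g_1,\dots,g_h$ be a basis for the intertwiners from $Y$ to itself, and let $\cB\subset\C^{N\times N}$ be their commutant. An element $T$ of $\cB\otimes\cL(\cU,\cY)$ is block diagonal, and its blocks form an nc function on $F$. So it suffices to show that the functional
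\[
 T\mapsto\langle E^*TEu,v\rangle \quad\text{on } \cB\otimes\cL(\cU,\cY)
\]
has norm $m\ge\mu$.

\smallskip\noindent
\textbf{Factorization of the functional.}
By the Hahn-Banach theorem and the singular value decomposition, the functional equals $\langle T^{(l)}\xi,\eta\rangle$ for some $l$ and some $\xi\in\cU^{Nl}$, $\eta\in\cY^{Nl}$ with $\|\xi\|^2=\|\eta\|^2=m$. Expanding in orthonormal bases of $\cU$ and $\cY$, we obtain components $u_j\in\C^n$, $\xi_j\in\C^{Nl}$ ($1\le j\le q$) and $v_i\in\C^n$, $\eta_i\in\C^{Nl}$ with
\begin{equation} \label{factor}
 \langle E^*tEu_j,v_i\rangle=\langle t^{(l)}\xi_j,\eta_i\rangle\quad\text{for all } t\in\cB \text{ and all } i,j.
\end{equation}

\smallskip\noindent
\textbf{Construction of an admissible matrix.}
Give $(\C^{N\times N})^q$ the Hilbert-Schmidt norm. Listing columns identifies it with $\C^{N^2q}$, and identifies left multiplication by $Y$ with $Y^{(Nq)}$. For $t=(t_1,\dots,t_q)$ put
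\[
 \alpha_0t=\sum_jE^*t_jEu_j,\qquad \gamma t=\sum_jt_j^{(l)}\xi_j,\qquad
 \beta_0t=(t_jg_r-g_rt_j)_{j,r}.
\]
These are intertwiners from $Y^{(Nq)}$ to $Z$, $Y^{(l)}$ and $Y^{(Nqh)}$ respectively, and $\ker\beta_0=\cB^q$. For $\epsilon>0$ define intertwiners on $Y^{(Nq)}\oplus Y^{(l)}\in\cD$ by
\[
 \alpha(t,x)=\epsilon^{-1}\alpha_0t,\qquad \beta(t,x)=(\beta_0t,\ \gamma t-\epsilon x).
\]
Then $\ker\beta=\{(\epsilon t,\gamma t) \colon t\in\cB^q\}$. Let $\Pi$ be the projection onto $\ker\beta$. The matrix $P=\alpha\Pi\alpha^*+\epsilon I$ is admissible at $Z$.

For $w=(\epsilon t,\gamma t)\in\ker\beta$, formula \eqref{factor} gives $\langle\alpha w,v_i\rangle=\langle\gamma t,\eta_i\rangle$. Hence $\|\Pi\alpha^*v_i\|\le\|\eta_i\|$, and
\[
 \|P^{1/2}v\|^2\le m+\epsilon\|v\|^2.
\]
Next let $t$ have $I_N$ in position $j$ and zeros elsewhere. The corresponding $w_j\in\ker\beta$ satisfies $\alpha w_j=u_j$ and $\|w_j\|^2=\epsilon^2N+\|\xi_j\|^2$. Since $P^{-1/2}\alpha\Pi$ is a contraction,
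\[
 \|P^{-1/2}u\|^2\le m+\epsilon^2Nq.
\]
Letting $\epsilon\to0$ gives $\mu\le m$.
\end{proof}

We shall apply \eqref{dual} to particular vectors. For a positive definite $n\times n$ matrix $P$, define $u_P,v_P\in\C^n\otimes\C^n$ by
\[
 u_P=\sum_{j=1}^nP^{1/2}e_j\otimes e_j,\qquad v_P=\sum_{j=1}^nP^{-1/2}e_j\otimes e_j.
\]
As $\|P^{-1/2}u_P\|^2=\|P^{1/2}v_P\|^2=n$, every operator $T$ on $\C^n\otimes\C^n$ satisfies
\begin{equation} \label{uv}
 |\langle Tu_P,v_P\rangle|\le n\,\|P^{-1/2}TP^{1/2}\|.
\end{equation}

\begin{lemma} \label{L:trace}
Let $A_m,G_m$ be positive definite $n\times n$ matrices with $G_m\succeq A_m^{-1}$ and $\limsup_m\langle G_mu_P,u_P\rangle\langle A_mv_P,v_P\rangle\le n^2$. Then there are $t_m>0$ with $t_mA_m\to P$ and $t_m^{-1}G_m\to P^{-1}$.
\end{lemma}

\begin{proof}
Put $A=t_mP^{-1/2}A_mP^{-1/2}$ and $G=t_m^{-1}P^{1/2}G_mP^{1/2}$, with $t_m$ chosen so that $\tr A=\tr G$. The hypothesis says that $\limsup_m\tr A\le n$. Both terms on the right of
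\[
 A+G-2I=(A+A^{-1}-2I)+(G-A^{-1})
\]
are positive semidefinite, so both tend to $0$. Hence $A\to I$ and $G\to I$.
\end{proof}

\begin{corollary} \label{C:bipolar}
Let $Z\in\cD_n$ and let $s$ be invertible. If $\|s^{-1}S(Z)s\|\le1$ for all $S\in\cS_\cD(\C^n,\C^n)$, then $ss^*$ lies in the closure of $\cP_\cD(Z)$.
\end{corollary}

\begin{proof}
Put $P=ss^*$, so that $s$ is $P^{1/2}$ times a unitary. By \eqref{uv} and \eqref{dual} there are $A_m\in\cP_\cD(Z)$ satisfying the hypothesis of Lemma \ref{L:trace} with $G_m=A_m^{-1}$.
\end{proof}

\subsection{The interpolation criteria}

\begin{proof}[Proof of (1) $\Rightarrow$ (2) in Theorem \ref{T:main}]
Let $S$ be a solution. By Lemma \ref{L:adm}, $K=P^{-1/2}S(Z_\bi)P^{1/2}$ is a contraction, and $b_\bi=(a_\bi P^{1/2})K(P^{-1/2}c_\bi)$. Apply Lemma \ref{L:factor}.
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (1) in Theorem \ref{T:main}]
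Give $\prod_i\cL(\cF_i,\cE_i)$ the product of the weak operator topologies. The image of $\cS_\cD(\cU,\cY)$ under $S\mapsto(a_iS(Z_i)c_i)_i$ is compact, convex and balanced. If there is no solution, a continuous linear functional strictly separates $(b_i)_i$ from this image.

Such a functional is a finite sum $(T_i)_i \mapsto \sum_i\tr(T_iR_i)$, where each $R_i\in\cL(\cE_i,\cF_i)$ has finite rank, necessarily at most $k_i$. So it can be written as $\sum_{r=1}^k\langle T_{i_r}x_r,y_r\rangle$ for a string $\bi$ in which each $i$ occurs at most $k_i$ times. For a single condition with $k_1<\infty$ we add zero vectors to make $k=k_1$. With $x=(x_r)$ and $y=(y_r)$, separation and Theorem \ref{T:dual} give
\[
 |\langle b_\bi x,y\rangle|>\max_S|\langle S(Z_\bi)c_\bi x,a_\bi^*y\rangle|
 =\inf_{P\in\cP_\cD(Z_\bi)}\|P^{-1/2}c_\bi x\|\,\|P^{1/2}a_\bi^*y\|.
\]
By Lemma \ref{L:factor}, ${\mathbb P}_\bi(P)$ fails to be positive semidefinite for some admissible $P$.
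\end{proof}

The assertions about (3) follow because $\cP^\circ_\cD(Z_\bi)\subset\cP_\cD(Z_\bi)$, with equality when $\cD$ is compression-closed. This completes the proof of Theorem \ref{T:main}.

\begin{proof}[Proof of (2) $\Rightarrow$ (1) in Theorem \ref{T:range}]
Suppose that the pointwise test is passed, and let $P\in\cP_\cD(Z_\bi)$. Choose $R_m$ as in (2) for $Z=Z_\bi$. The Pick matrix of $R_m$, for the string consisting of $k_m$ copies of $\bi$, is positive semidefinite. Its part corresponding to the first copy is
\[
 \begin{bmatrix}a_\bi(R_m)_{11}a_\bi^*&b_\bi\\ b_\bi^*&c_\bi^*(R_m^{-1})_{11}c_\bi\end{bmatrix},
\]
which tends to ${\mathbb P}_\bi(P)$. So Theorem \ref{T:main} gives a solution.
\end{proof}

\begin{proof}[Proof of (1) $\Rightarrow$ (2) in Theorem \ref{T:range}]
Let $P\in\cP_\cD(Z)$ and $\delta>0$. By \eqref{uv} and Lemma \ref{L:adm}, no $S\in\cS_\cD(\C^n,\C^n)$ satisfies the scalar condition $\langle S(Z)u_P,v_P\rangle=n+\delta$. So this condition fails the pointwise test. That is, there are $k$, $R\in\cP^\circ_\cD(Z^{(k)})$ and $x,y\in\C^k$ with
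\[
 (n+\delta)\,|y^*x|>\|R^{-1/2}(x\otimes u_P)\|\,\|R^{1/2}(y\otimes v_P)\|.
\]
Scale so that $y^*x=1$, and choose an invertible $k\times k$ matrix $g$ with $gx=e_1$ and $g^*e_1=y$. Since $g\otimes I_n$ commutes with $Z^{(k)}$, the matrix $(g\otimes I_n)R(g\otimes I_n)^*$ is again in $\cP^\circ_\cD(Z^{(k)})$. Replacing $R$ by it, we may assume that $x=y=e_1$. Then
\[
 \langle(R^{-1})_{11}u_P,u_P\rangle\,\langle R_{11}v_P,v_P\rangle<(n+\delta)^2.
\]
Also $(R^{-1})_{11}\succeq(R_{11})^{-1}$, and $\cP^\circ_\cD(Z^{(k)})$ is closed under positive scalars. Let $\delta\to0$ and apply Lemma \ref{L:trace}.
\end{proof}

\section{Analytic polyhedra and interpolation domains} \label{S:domains}

\subsection{Analytic polyhedra}

\begin{theorem} \label{T:poly}
Let $\Xi$ be a full nc set and let $\cD$ be a nonempty subset of $\Xi$. There is an operator-valued nc function $Q$ on $\Xi$ with $\cD=\DQ$ if and only if the following hold.
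\begin{enumerate}
\item[(P1)] $\cD$ is closed under direct sums.
\item[(P2)] If $Z\in\cD_n$, then $s^{-1}Zs\in\cD$ for all $s$ in a neighborhood of $I_n$.
\item[(P3)] Every compression of a point of $\cD$ that lies in $\Xi$ lies in $\cD$.
\item[(P4)] If $W\in\Xi$ and each composition factor of $W$ is a composition factor of some point of $\cD$, then $W$ is similar to a point of $\cD$.
\end{enumerate}
\end{theorem}

The construction of $Q$ rests on the following Harnack inequality. Suppose that $\cD$ satisfies (P1) and (P2), and fix $Z_0\in\cD$. Let ${\mathfrak H}$ be the set of all $\C^{p\times p}$-valued nc functions $h$ on $\cD$, for all $p \ge 1$, such that $\re h\succeq0$ on $\cD$ and the $(1,1)$ entry of $h(Z_0)$, viewed as a matrix over $\C^{p \times p}$, is $I_p$.

\begin{lemma} \label{L:Harnack}
For each $Z\in\cD$ there is a constant $C$ such that $\|h(Z)\|\le C$ and $\re h(Z)\succeq C^{-1}I$ for all $h\in{\mathfrak H}$.
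\end{lemma}

\begin{proof}
Let $X=Z_0\oplus Z$ have size $N$, and put $T=h(X)$ and $R=\re T$. The $(1,1)$ entry of $T$ is $I_p$. By (P2) there is a $\delta>0$, independent of $h$, such that for every $N\times N$ unitary $U$ the matrix $s=\sbm{I&2\delta U\\0&I}$ conjugates $X\oplus X$ into $\cD$. Hence
\[
 \re \big( s(T\oplus T)s^{-1} \big)=\begin{bmatrix}R&\delta(UT-TU)\\ \delta(UT-TU)^*&R\end{bmatrix}\succeq0.
\]
Write $r(x)=\langle Rx,x\rangle$. Lemma \ref{L:factor}, applied to the vectors $x$ and $Ux$, gives
\begin{equation} \label{harnack}
 \delta\,|\langle Tx,x\rangle-\langle TUx,Ux\rangle|\le\sqrt{r(x)\,r(Ux)}.
\end{equation}
Taking real parts, we get $r(Ux)\le r(x)+\frac12r(Ux)+\frac1{2\delta^2}r(x)$. So, with $L=2+\delta^{-2}$ and by symmetry,
\[
 L^{-1}R\preceq U^*RU\preceq LR.
\]
The average of $U^*TU$ over the unitary group has the form $I_N\otimes T_0$, and $L^{-1}R\preceq I_N\otimes\re T_0\preceq LR$. The $(1,1)$ entry shows that $L^{-1}I\preceq\re T_0\preceq LI$. Therefore $L^{-2}I\preceq R\preceq L^2I$.

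Now average \eqref{harnack}. The numerical radius of $T-I_N\otimes T_0$ is at most $L^2/\delta$, so its norm is at most $2L^2/\delta$. The $(1,1)$ entry gives the same bound for $\|I_p-T_0\|$. Thus $\|T\|\le1+4L^2/\delta$. As $h(Z)$ is a direct summand of $T$, the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:poly}]
Let $\cD=\DQ$. Conditions (P1) and (P2) hold because $Q$ respects direct sums and similarities, and (P3) follows from Lemma \ref{L:compress}.

For (P4), extend $Q$ to $\cV_\nc$ by Lemma \ref{L:extend}. A composition factor of a point of $\cD$ is similar to a compression $X$ of that point, and $\|Q(X)\|<1$ by Lemma \ref{L:compress}. So $W$ is similar to a block upper triangular point $W'$ whose diagonal blocks $X_r$ satisfy $\|Q(X_r)\|<1$. The matrix $Q(W')$ is block upper triangular with diagonal blocks $Q(X_r)$. If $d_t$ is block diagonal with blocks $t^rI$, then $Q(d_t^{-1}W'd_t)\to\bigoplus_rQ(X_r)$ as $t\to0$. Hence $d_t^{-1}W'd_t\in\cD$ for small $t>0$.
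\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:poly}]
By (P3), $\cD$ is compression-closed and contains all restrictions of its points. It follows that $\Xi_0=[\cD]_\simi$ is full. Indeed, if $\iota$ is an injective intertwiner from $W$ to $Y\in\cD$, with polar decomposition $\iota=V|\iota|$, then
\begin{equation} \label{polar}
 |\iota|\,W\,|\iota|^{-1}=V^*YV\in\cD.
\end{equation}

\smallskip\noindent
\textbf{Step 1: a defining function on $\Xi_0$.}
For $h\in{\mathfrak H}$ let $g_h=(h-I)(h+I)^{-1}$. This is an nc function on $\cD$, hence on $\Xi_0$, and at every point of $\Xi_0$
\begin{equation} \label{cayley}
 I-g_h^*g_h=4\,(h^*+I)^{-1}(\re h)(h+I)^{-1}.
\end{equation}
By Lemma \ref{L:Harnack}, $\sup_h\|g_h(Z)\|<1$ for each $Z\in\cD$. So $Q_0=\bigoplus_{h\in{\mathfrak H}}g_h$ is an operator-valued nc function on $\Xi_0$ with $\|Q_0(Z)\|<1$ for all $Z \in \cD$.

Conversely, suppose that $W=s^{-1}Zs$ with $Z\in\cD_n$ and $\|Q_0(W)\|<1$. By \eqref{cayley}, $\re h(W)\succeq0$ for all $h\in{\mathfrak H}$. Let $S\in\cS_\cD(\C^n,\C^n)$ and $0<r<1$. The function $h_1=(I+rS)(I-rS)^{-1}$ has positive definite real part at each point of $\cD$. So the $(1,1)$ entry of $h_1(Z_0)$ is $A+iB$, with $A$ positive definite and $B$ Hermitian. Then $A^{-1/2}(h_1-iB)A^{-1/2}\in{\mathfrak H}$, where $A$ and $B$ are regarded as constant nc functions. Hence $\re h_1(W)\succeq0$, which means that $\|rS(W)\|\le1$. Letting $r\to1$ and using Corollary \ref{C:bipolar}, we find that $ss^*$ is in the closure of $\cP_\cD(Z)$.

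The inequality $\|s^{-1}Q_0(Z)s\|<1$ is an open condition on $s$. So $ss^*$ is an interior point of this closure in the space of Hermitian matrices. In finite dimensions a convex set and its closure have the same interior. Therefore $ss^*\in\cP_\cD(Z)$, and $W\in\cD$ by Lemma \ref{L:adm}(2). Thus $\cD=\{W\in\Xi_0 \colon \|Q_0(W)\|<1\}$.

\smallskip\noindent
\textbf{Step 2: removal of $\Xi\setminus\Xi_0$.}
Let $\Sigma$ be the set of irreducible points of $\cV_\nc$ that are not composition factors of points of $\cD$. There is no nonzero intertwiner, in either direction, between a point of $\cD$ and a point of $\Sigma$. So $e=0$ on $\cD$ and $e=I$ on $\Sigma$ defines a scalar nc function on $[\cD\cup\Sigma]_\nc$.

At a point of this set, $e$ is the projection onto the second summand of a decomposition $M_0\oplus M_1$ into invariant subspaces with no common composition factor. Every invariant subspace is then the sum of its intersections with $M_0$ and $M_1$, so it is preserved by $e$. By Lemma \ref{L:extend}, both $e$ and $Q_0$ extend to nc functions on $\cV_\nc$.

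Put $Q=Q_0\oplus e$ on $\Xi$. On $\Xi_0$ we have $e=0$. If $W\in\Xi\setminus\Xi_0$, then by (P4) some compression of $W$ lies in $\Sigma$, and $\|e(W)\|\ge1$ by Lemma \ref{L:compress}. Hence $\DQ=\cD$.
\end{proof}

Recall that a set is \textbf{finitely open} if it meets each finite-dimensional subspace of each $\cV^{n\times n}$ in an open set. The three conditions of \cite[Section 3.2]{BMV} are (P1), (P2) and closure under restrictions.

\begin{corollary} \label{C:poly}
{\rm (a)} A finitely open nc set is $\DQ$ for an nc function $Q$ on all of $\cV_\nc$ if and only if it contains all compressions of its points.

{\rm (b)} Let $\cD$ satisfy {\rm (P1)} and {\rm (P2)} and contain all restrictions of its points. The following are equivalent.
\begin{enumerate}
\item $\cD$ is an analytic polyhedron.
\item $\cD$ is compression-closed.
\item Every Two-Sided Interpolation Problem on $\cD$ that passes the pointwise test has a solution.
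\end{enumerate}
\end{corollary}

\begin{proof}
(a) Necessity is (P3). For sufficiency, openness gives (P2). It also gives (P4), because the points $d_t^{-1}W'd_t$ above converge to $\bigoplus_rX_r\in\cD$ within a finite-dimensional subspace.

(b) By \eqref{polar}, $[\cD]_\simi$ is full. Theorem \ref{T:poly} with $\Xi=[\cD]_\simi$ gives (2) $\Rightarrow$ (1), and Theorem \ref{T:main} gives (1) $\Rightarrow$ (3).

Assume (3), and let $W=s^{-1}Zs$, with $Z\in\cD$, be a compression of $Y\in\cD$. Let $\cG$ be the set of matrices $\iota^*\iota$, where $\iota$ is an injective intertwiner from $Z$ to a point of $\cD$. Taking direct sums shows that $\cG$ is a convex cone. If $R=tt^*$ with $t^{-1}Z^{(k)}t\in\cD$, then $\iota=t^{-1}(e_1\otimes I)$ shows that $(R^{-1})_{11}\in\cG$. So by Theorem \ref{T:range}, $P^{-1}\in\overline{\cG}$ for all $P\in\cP_\cD(Z)$.

After restricting $Y$, we may assume that $V^*Y=WV^*$ for an isometry $V$. Then $\alpha=sV^*$ is a surjective intertwiner from $Y$ to $Z$, and $\alpha\alpha^*=ss^*$. By (P2), $\alpha tt^*\alpha^*\in\cP_\cD(Z)$ for all $t$ near $I$, and these matrices fill a neighborhood of $ss^*$. Thus $(ss^*)^{-1}$ is interior to $\overline{\cG}$, so it equals $\iota^*\iota$ for some $\iota$ as above. By \eqref{polar}, $|\iota|Z|\iota|^{-1}\in\cD$. This point is unitarily equivalent to $W$, so $W\in\cD$.
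\end{proof}

\subsection{Interpolation domains}
We first compute the best constant for extension from an arbitrary nc subset.

\begin{theorem} \label{T:ext}
Let $\Omega\subset\cD$ be nc sets and let $C\ge1$. The following are equivalent.
\begin{enumerate}
\item Every bounded operator-valued nc function $f$ on $\Omega$ extends to an nc function on $\cD$ of norm at most $C\|f\|_\infty$.
\item For every $Z\in\Omega$, $P\in\cP_\cD(Z)$ and $C'>C$ there is a $P'\in\cP_\Omega(Z)$ with $P'\preceq P\preceq C'^2P'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $\|f\|_\infty\le1$. By Lemma \ref{L:adm} applied to $\Omega$,
\[
 f(Z)Pf(Z)^*\preceq C'^2f(Z)P'f(Z)^*\preceq C'^2P'\preceq C'^2P.
\]
Let $C'\to C$. Since $\Omega$ is closed under direct sums, the conditions $S(Z)=f(Z)/C$, $Z\in\Omega$, satisfy (2) of Theorem \ref{T:main}. This gives (1).

Assume (1), and let $Z \in \Omega$ and $P\in\cP_\cD(Z)$. The bounded scalar nc functions on $\Omega$ form a unital operator algebra. By (1) and Lemma \ref{L:adm}, its representation $\theta(f)=P^{-1/2}f(Z)P^{1/2}$ has completely bounded norm at most $C$. Paulsen's similarity theorem \cite[Theorem 9.1]{PaulsenBook} states that for such a unital homomorphism there is an invertible $s$, with $\|s\|=1$ and $\|s^{-1}\|\le C$, for which $s^{-1}\theta(\cdot)s$ is completely contractive. By Corollary \ref{C:bipolar}, $P''=P^{1/2}ss^*P^{1/2}$ is in the closure of $\cP_\Omega(Z)$. Also $P''\preceq P\preceq C^2P''$. Choose $P'\in\cP_\Omega(Z)$ close to $(1-\epsilon)P''$, with $\epsilon>0$ small.
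\end{proof}

In the definition of an interpolation domain we consider bounded operator-valued functions, these being the ones for which preservation of the norm is a constraint.

\begin{corollary} \label{C:domain}
An nc set $\cD$ is an nc interpolation domain if and only if, for every $Z\in\cD$,
\[
 \cP_\cD(Z)\subset\overline{\cP_{\cD_Z}(Z)},\qquad\text{where } \cD_Z=\cD\cap[\{Z\}]_\full.
\]
\end{corollary}

\begin{proof}
For $C=1$, condition (2) of Theorem \ref{T:ext} says that $\cP_\cD(Z)\subset\overline{\cP_\Omega(Z)}$ for all $Z\in\Omega$. Each $\cD_Z$ is relatively full, which gives necessity. If $\Omega$ is relatively full and $Z\in\Omega$, then $\cD_Z\subset\Omega$, so $\cP_{\cD_Z}(Z)\subset\cP_\Omega(Z)$. This gives sufficiency.
\end{proof}

\section{Examples and applications} \label{S:examples}

\subsection{Single-point interpolation and Stein domination}

\begin{corollary} \label{C:Stein}
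Let $Z\in\DQ$ have size $n$, let $\Lambda\in\cL(\cU^n,\cY^n)$, and put $k=n\min(\dim\cU,\dim\cY)$. If $k$ is finite, the following are equivalent.
\begin{enumerate}
\item There is an $S\in\cS_{\DQ}(\cU,\cY)$ with $S(Z)=\Lambda$.
\item $\|s^{-1}\Lambda^{(k)}s\|\le1$ whenever $s^{-1}Z^{(k)}s\in\DQ$.
\item If $P\succeq0$ and $Q(Z^{(k)})PQ(Z^{(k)})^*\preceq P$, then $\Lambda^{(k)}P\Lambda^{(k)*}\preceq P$.
\end{enumerate}
If $k$ is infinite, the same holds with {\rm (2)} and {\rm (3)} required for every finite number of copies.
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) is a case of Theorem \ref{T:main}. Taking $P=ss^*$ gives (3) $\Rightarrow$ (2). Conversely, if $P$ is as in (3) and $s=(P+\epsilon I)^{1/2}$, then
\[
 s^2-Q(Z^{(k)})s^2Q(Z^{(k)})^*\succeq\epsilon\,(1-\|Q(Z)\|^2)I,
\]
so $s^{-1}Z^{(k)}s\in\DQ$. Apply (2) and let $\epsilon\to0$.
\end{proof}

Condition (3) is the Stein domination of \cite[Section 6.1]{BMV}. There it is shown to be sufficient for row-valued $Q$, in which case $n$ copies are enough. For general $Q$, \cite[Proposition 6.1]{BMV} uses a strict variant with $n\dim\cY$ copies, and assumes in addition that $\Lambda$ is the value of an nc function on part of the full envelope. Corollary \ref{C:Stein} removes that assumption.

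\subsection{The number of copies is optimal}

\begin{theorem} \label{T:sharp}
Let $n\ge2$, $p\ge1$ and $k=np$. There are a matrix polynomial $Q$ in two noncommuting variables with $\DQ$ bounded, an irreducible $Z\in\DQ$ of size $n$, and a $\Lambda \in \cL((\C^p)^n)$ such that:
\begin{enumerate}
\item $\|s^{-1}\Lambda^{(j)}s\|\le1$ whenever $j<k$ and $s^{-1}Z^{(j)}s\in\DQ$;
\item no $S\in\cS_{\DQ}(\C^p,\C^p)$ satisfies $S(Z)=\Lambda$.
\end{enumerate}
\end{theorem}

As $Z$ is irreducible, the points in (1) are all the points of $[\{Z\}]_\full\cap\DQ$ of size less than $n^2p$. So matrices of size $n^2p$ are needed in \eqref{BMVtest} as well.

\begin{proof}
Let ${\mathfrak M}=\C^{n\times n}\otimes\C^{p\times p}\cong\C^{k\times k}$. The \textbf{rank} of a functional $T\mapsto\tr(TR)$ on ${\mathfrak M}$ is the rank of $R$. We construct a norm on ${\mathfrak M}$ and an element that is normed only by a functional of rank $k$.

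\smallskip\noindent
\textbf{Step 1.} \emph{There is a unitary $U\in{\mathfrak M}$ such that the matrices $X_\sigma=U^*(\sigma\otimes I)U-\sigma\otimes I$, $\sigma\in\C^{n\times n}$, generate ${\mathfrak M}$ as a unital algebra.}

Let $D$ be a diagonal $n\times n$ unitary with distinct entries $d_i$, let $J$ be the nilpotent $p\times p$ Jordan block, and put $K=e_{12}\otimes J+e_{21}\otimes J^*$. Take $U=(D\otimes I)e^{itK}$. As $t\to0$,
\[
 X_{e_{jl}}\to(\overline{d_j}d_l-1)\,e_{jl}\otimes I\quad(j\ne l),\qquad
 t^{-1}X_{e_{11}}\to i\,(e_{12}\otimes J-e_{21}\otimes J^*).
\]
The limits generate ${\mathfrak M}$, and generating is an open condition. So any small $t\ne0$ will do.

\smallskip\noindent
\textbf{Step 2.} Let $\sigma_r$ be a Hermitian basis of $\C^{n\times n}$ and put $X_r=X_{\sigma_r}$. \emph{The largest eigenvalue of the Hermitian operator $\Phi=\sum_r\overline{X_r}\otimes X_r$ is simple. Under $\C^k\otimes\C^k\cong\C^{k\times k}$, it has a positive definite eigenvector $A_0$.}

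This is the Perron-Frobenius theorem for positive maps \cite{EHK}; we include the argument. We have $\Phi(A)=\sum_rX_rAX_r$, so the top eigenspace is closed under adjoints. Let $A=A_+-A_-$ be a Hermitian element of it. Since $\langle\Phi A_+,A_-\rangle\ge0$, the matrix $|A|$ also maximizes the Rayleigh quotient. So $A_+$ and $A_-$ lie in the top eigenspace. Their kernels are invariant under all $X_r$, hence each of $A_\pm$ is zero or invertible by Step 1. Thus every nonzero Hermitian element of the eigenspace is definite, which forces the eigenspace to be one-dimensional.

\smallskip\noindent
\textbf{Step 3.} Let $H=\sum_r\overline{X_r}\otimes\sigma_r$, acting on $\C^k\otimes\C^n$, and let $w=e^{\epsilon H/2}$. For $T\in{\mathfrak M}$ put $\theta(T)=wT^{(k)}w^{-1}$ and $|T|_\theta=\|\theta(T)\|$, and let $|\cdot|_*$ be the dual norm. Then
\[
 \theta(U)^*\theta(U)=I+\epsilon\,(U^{(k)*}HU^{(k)}-H)+O(\epsilon^2)=I+\epsilon\Phi+O(\epsilon^2).
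\]
So for small $\epsilon>0$ the largest singular value of $\theta(U)$ is simple, with unit singular vectors $\xi,\eta$. A matrix with a simple largest singular value has a unique norming functional. By the Hahn-Banach theorem, $\rho_0(T)=\langle\theta(T)\xi,\eta\rangle$ is therefore the only functional with $|\rho_0|_*\le1$ and $\rho_0(U)=|U|_\theta$. As $\epsilon\to0$, it tends to a positive multiple of $T\mapsto\tr(TA_0^2U^*)$. Fix $\epsilon>0$ so small that $\rho_0$ has rank $k$. By compactness,
\[
 \kappa:=\max\{|\rho(U)| \colon |\rho|_*\le1,\ \operatorname{rank}\rho<k\}<|U|_\theta.
\]

\smallskip\noindent
\textbf{Step 4.} Choose $\lambda>1$ and $c$ with $\lambda\kappa<c<|U|_\theta$. Choose a finite subset $F$ of the open unit ball of $|\cdot|_\theta$ such that $|\rho|_*\le\lambda\max_{T\in F}|\rho(T)|$ for all $\rho$. Let $Z^0$ be a pair of matrices generating $\C^{n\times n}$. For $T\in{\mathfrak M}$ choose a $\C^{p\times p}$-valued polynomial $q_T$ with $q_T(Z^0)=T$. Put
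\[
 Q=\Big(\bigoplus_{T\in F}q_T\Big)\oplus\tau z_1\oplus\tau z_2,\qquad f=q_U/c,\qquad Y=w(Z^0)^{(k)}w^{-1}.
\]
Since $q_T(Y)=\theta(T)$, we have $Y\in\DQ$ for small $\tau>0$. Let $Z\in\DQ$ be the restriction of $Y$ to a minimal invariant subspace. It is similar to $Z^0$. Put $\Lambda=f(Z)$.

If $S(Z)=\Lambda$, then $S(Y)=f(Y)$, which has norm $|U|_\theta/c>1$. This proves (2).

For (1), let $W=s^{-1}Z^{(j)}s\in\DQ$ with $j<k$, and write $W=t^{-1}(Z^0)^{(j)}t$. For unit vectors $x,y$, the functional $\rho(T)=\langle t^{-1}T^{(j)}tx,y\rangle$ has rank at most $j$. It satisfies $|\rho(T)|\le\|q_T(W)\|<1$ for $T \in F$. Hence $|\rho|_*\le\lambda$ and $|\rho(U)|\le\lambda\kappa<c$. It follows that $s^{-1}\Lambda^{(j)}s=f(W)$ is a contraction.
\end{proof}

\subsection{Examples of domains}

\begin{example}
\emph{The three conditions of \cite{BMV} are not sufficient.} Let $\cV=\C$ and
\[
 \cD=\{Z \colon \|Z\|<1,\ I-2Z^*Z+Z^{*2}Z^2\succ0\}.
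\]
This is an open nc set that contains all restrictions of its points. Define $Y$ on $\C^3$ by $Ye_1=\sqrt{3/5}\,e_2$, $Ye_2=\sqrt{2/5}\,e_3$ and $Ye_3=0$. Then $I-2Y^*Y+Y^{*2}Y^2=\operatorname{diag}(1/25,1/5,1)$, so $Y\in\cD$. Its compression $W$ to the span of $e_1,e_2$ satisfies $W^2=0$ and $\|W\|^2=3/5$.

On the relatively full set $\Omega=\{Z\in\cD \colon Z^2=0\}$ the function $\sqrt2\,Z$ is contractive. The point $W$ is similar to $W/2\in\Omega$. So a contractive extension $S$ to $\cD$ would give $\|\sqrt2\,W\|=\|S(W)\|\le\|S(Y)\|\le1$, which is false. Thus $\cD$ is not an interpolation domain, and hence not a polyhedron. Theorem \ref{T:main} nevertheless applies to it.
\end{example}

\begin{example}
\emph{An interpolation domain satisfying the three conditions need not be a polyhedron.} Let $Z^0=(e_{12},e_{21})$, an irreducible pair of $2\times2$ matrices. Let $\cD$ consist of the points $s(Z^0)^{(k)}s^{-1}$, $k \ge 1$, for which
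\[
 \|s(x\otimes e_2)\|^2<2\,\|s(x\otimes e_1)\|^2\quad\text{for all nonzero } x\in\C^k.
\]
The point determines $s$ up to a right factor $g\otimes I_2$, and its invariant subspaces are $s(M\otimes\C^2)$ with $M \subset \C^k$. So $\cD$ is well defined and satisfies the three conditions. Its only nonempty relatively full subset is $\cD$ itself, so it is an interpolation domain.

Take $k=2$, and let the vectors $f_{ij}=s(e_i\otimes e_j)$ be unit vectors that are mutually orthogonal except that $\langle f_{11},f_{22}\rangle=3/4$. This gives a point of $\cD$. The projections of $f_{11}$ and $f_{12}$ onto $\{f_{21},f_{22}\}^\perp$ have squared norms $7/16$ and $1$. So the compression to this subspace is similar to $Z^0 \in \cD$ but is not in $\cD$.
\end{example}

\begin{remark}
The function $Q$ built in Theorem \ref{T:poly} takes values in the operators on an infinite-dimensional space. This is allowed in \cite{BMV}, where no continuity is required of $Q$ either. In general $Q$ cannot be chosen holomorphic on a prescribed $\Xi$. For instance, by Corollary \ref{C:poly}(a) the invertible strict contractions form a set $\DQ$ with $Q$ defined on all of $\C_\nc$, and by the maximum principle no such $Q$ is holomorphic on $\C$. We do not characterize the sets for which $Q$ can be taken to be a matrix polynomial.
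\end{remark}

\end{document}
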